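# The Berg–Henk lattice point conjecture in all large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg and Henk conjectured that a convex body $K\subset\mathbb R^n$ with centroid $0$ contains at most $\binom{n+T}{n}$ lattice points, where $T=\lceil (n+1)/\lambda_1(K)\rceil$. They proved this for simplices. We prove it for all convex bodies, with the equality case, for all but finitely many pairs $(n,T)$. In particular it holds in all sufficiently large dimensions. In every dimension we replace their general bound $6^n$ for $\lambda_1=1$ by $4^n$, which has the optimal base.

## 1. Introduction

A convex body is a compact convex set with nonempty interior. Throughout, $n\ge2$ and $\mathbb N=\{0,1,\dots\}$. Write $G(K)=\#(K\cap\mathbb Z^n)$, and let $c(K)$ be the centroid. Call $K$ *centered* if $c(K)=0$, and put
$$\lambda_1(K)=\min\{\lambda>0:\lambda K\cap\mathbb Z^n\neq\{0\}\}.$$
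For $x\in\mathbb R^n_+$ let $|x|=\sum x_i$. Set $\Sigma_T=\{x\in\mathbb R_+^n:|x|\le T\}$ and $S_n=\Sigma_{n+1}-(1,\dots,1)$.

### Previous results

Berg and Henk [1] conjectured that every centered $K$ satisfies
$$G(K)\le\binom{n+\lceil (n+1)/\lambda_1(K)\rceil}{n}.\tag{BH}$$
To my knowledge, the best previous results are the following.

- Berg and Henk proved (BH) for simplices, and for planar bodies with $\lambda_1\ge1$.
- For general bodies they proved $G(K)<2^n(2/\lambda_1+1)^n$. Inserting in their proof the bound on $\operatorname{vol}(K\cap-K)$ from [2] and [3] replaces $2^n$ by $(2-c)^n$, for a small $c>0$.
- The limit $\lambda_1\to0$ of (BH) is Ehrhart's volume conjecture. OpenAI [4] proved it in 2026. Liu [5] settled the equality case: a centered body of volume $(n+1)^n/n!$ whose only interior lattice point is $0$ equals $US_n$ for some $U\in GL_n(\mathbb Z)$.
- Lyu and Zhang [6] proved an analogue for K-semistable Fano varieties. Its toric case gives (BH) for integer dilates of centered rational polytopes whose facets all have lattice distance one from $0$.
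- Wang and Xue [7] proved a sharp bound for $G(K)/\operatorname{vol}K$ in terms of the successive minima of $K-K$. These minima are not bounded above in terms of $\lambda_1(K)$.

### New results

**Theorem 1.** There is an absolute constant $T_0$ with the following property. Let $K\subset\mathbb R^n$ be a centered convex body, and let $T\ge n+1$ be an integer with $\lambda_1(K)\ge (n+1)/T$. If $T\ge T_0$ or $n=2$, then
$$G(K+v)\le\binom{n+T}{n}\qquad\text{for all }v\in\mathbb R^n.$$
Equality holds for some $v$ if and only if $K=\frac T{n+1}US_n$ with $U\in GL_n(\mathbb Z)$.

If $\lambda_1>1$ then $G(K)=1$. So (BH) holds in full for $n\ge T_0$ and for $n=2$. For example, when $n\ge T_0$, a centered body with no nonzero interior lattice point has at most $\binom{2n+1}n$ lattice points.

I have not computed $T_0$, and the finitely many pairs with $3\le n<T<T_0$ remain open. The next bound has no exceptions.

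**Theorem 2.** If $K\subset\mathbb R^n$ is centered and $m=1/\lambda_1(K)\ge1$, then
$$G(K+v)\le\left(\frac{(1+m)^{1+m}}{m^m}\right)^n\qquad\text{for all }v\in\mathbb R^n.$$

For $\lambda_1=1$ this is $4^n$. By (7) below, it is always within a factor $\sqrt{8n}$ of (BH).

The proof of Theorem 1 has an algebraic half and a convex-geometric half.

**Theorem 3.** For every centered $K$ there is a convex body $\Delta\subset\mathbb R^n_+$ with
$$\operatorname{vol}\Delta=\operatorname{vol}K,\qquad |c(\Delta)|\le n/\lambda_1(K),\qquad G(K+v)\le G(\Delta)\ \text{ for all }v.$$

Call a convex body $\Delta\subset\mathbb R^n_+$ *$T$-admissible* if $|c(\Delta)|\le nT/(n+1)$.

**Theorem 4.** Let $T\ge n$ be an integer, with $T\ge T_0$ or $n=2$. Every $T$-admissible $\Delta$ satisfies $G(\Delta)\le\binom{n+T}n$. Equality forces $\operatorname{vol}\Delta=T^n/n!$.

Theorems 3 and 4 give the inequality in Theorem 1. For the equality case, apply Liu's theorem to $\frac{n+1}TK$. Conversely, $\frac T{n+1}S_n$ is a translate of $\Sigma_T$.

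**Sources of ideas.** Averaging orders of vanishing at a point is the idea of Fujita [8] and of [4]. We replace the complex analysis of [4] by a Frobenius argument in the spirit of Fedder's criterion. The compression in Section 3 follows [9] and [7]. Section 4 uses Knothe's map as in Gromov's proof of the isoperimetric inequality.

**Standard facts.** The letters $c,C$ denote positive absolute constants. We use Bernstein's inequality, Hoeffding's inequality for sampling without replacement, and the log-concavity of marginals of log-concave densities. We also use the following facts about a real log-concave variable $\xi$ (see [10, §5]):

- $\mathbb P(\xi\ge\mathbb E\xi)\ge1/e$;
- the density of $\xi$ is at most $(\operatorname{Var}\xi)^{-1/2}$;
- $\mathbb P(|\xi|\ge x\,\mathbb E|\xi|)\le Ce^{-cx}$.

## 2. Proof of Theorem 3

The substitution $z_i=1+y_i$ embeds $\mathbb F_2[z_1^{\pm1},\dots,z_n^{\pm1}]$ in $\mathbb F_2[[y_1,\dots,y_n]]$. Order $\mathbb N^n$ by $|\alpha|$, breaking ties lexicographically. For $f\ne0$ let $\operatorname{val}f$ be the least exponent in its $y$-expansion. Then $\operatorname{val}(fg)=\operatorname{val}f+\operatorname{val}g$ and $\operatorname{val}z^a=0$. On a subspace of dimension $N$, val takes exactly $N$ values.

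Let $\Gamma_k$ be the set of values of the nonzero Laurent polynomials with exponents in $kK$. Then:

- $\#\Gamma_k=G(kK)$, $\Gamma_0=\{0\}$ and $\Gamma_k+\Gamma_l\subset\Gamma_{k+l}$;
- the sets $\Gamma_k/k$ are uniformly bounded, since a monomial multiple of such a Laurent polynomial is a polynomial of degree $O_K(k)$;
- $0,e_1,\dots,e_n\in\Gamma_k$ for large $k$.

For such a graded semigroup, $\Delta=\overline{\bigcup_{k\ge1}\Gamma_k/k}$ is a convex body and $\#\Gamma_k/k^n\to\operatorname{vol}\Delta$ [11, Prop. 2.1]. Hence $\operatorname{vol}\Delta=\operatorname{vol}K$. Moreover $\Gamma_k$ contains all but $o(k^n)$ points of $k\Delta\cap\mathbb Z^n$, so the average of $\Gamma_k/k$ tends to $c(\Delta)$.

Choose an integer $k_0$ with $[0,1]^n\subset k_0K$. If $f$ has exponents in $K+v$, then $z^{-\lfloor kv\rfloor}f^k$ has exponents in $(k+k_0)K$. Letting $k\to\infty$ gives $\operatorname{val}f\in\Delta$. Thus $G(K+v)\le G(\Delta)$.

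**Claim.** If $f$ has exponents in $MK$ and its lexicographically leading $z$-monomial is $1$, then $|\operatorname{val}f|\le nM/\lambda_1$.

Let $q$ be a power of $2$, and let $l$ be the largest integer with $lM<\lambda_1q$. Then $f^l$ has constant term $1$ and no other exponent in $q\mathbb Z^n$. So its image in
$$\mathbb F_2[\mathbb Z^n/q\mathbb Z^n]=\mathbb F_2[y]/(y_1^q,\dots,y_n^q)$$
is nonzero. Therefore $l\,|\operatorname{val}f|\le n(q-1)$. Letting $q\to\infty$ proves the claim.

Now put $A=kK\cap\mathbb Z^n$. For $a\in A$, choose $f_a$ with maximal value among the Laurent polynomials with exponents in $A$ and leading monomial $z^a$. These values are distinct: if $a'<a$ gave the same value, then $f_a-f_{a'}$ would contradict maximality. So they run through $\Gamma_k$.

Since $K$ is centered, $b=\sum_{a\in A}a$ is $o(k\,\#A)$. The claim applies to $z^{-b}\prod_af_a$ with $M=(1+o(1))k\,\#A$. It gives
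$$\sum_{\alpha\in\Gamma_k}|\alpha|\le(1+o(1))\,\frac{nk\,\#A}{\lambda_1}.$$
Divide by $k\,\#A$ and let $k\to\infty$. ∎

## 3. Shifted bodies and the planar case

Call $\Delta$ *shifted* if, for $x\in\Delta$, $0\le\tau\le x_j$ and $i<j$, it contains $x+\tau(e_i-e_j)$, and if it is also closed under decreasing coordinates within $\mathbb R^n_+$.

**Lemma 5.** Every $T$-admissible body can be replaced by a shifted $T$-admissible body with the same volume and at least as many lattice points.

*Proof.* Admissible bodies lie in $\Sigma_{nT}$, because $c(\Delta)+(c(\Delta)-x)/n\in\Delta$ for $x\in\Delta$. The function $G$ is upper semicontinuous. So the admissible bodies with the given volume and at least the given number of lattice points form a compact family. Choose one minimizing $\sum_i i\,c_i(\Delta)$.

Slide every chord parallel to $-e_j$, or to $e_i-e_j$ with $i<j$, in that direction until it meets $\{x_j=0\}$. This preserves convexity and volume, and does not increase $|c|$. It does not decrease $G$, since a chord on a lattice line now ends at a lattice point. It strictly decreases $\sum i\,c_i$ unless the body is unchanged. So the minimizer is shifted. ∎

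From now on $\Delta$ is shifted and $T$-admissible, and $B=\Delta\cap\mathbb Z^n$. Write
$$\Delta=\{x\in\mathbb R^n_+:V(x)\le T\}$$
with $V$ convex and positively homogeneous of degree one. Then $0\le\partial_1V\le\dots\le\partial_nV$ almost everywhere.

Put $x(S)=\sum_{i\in S}x_i$ and $x[1,i]=x_1+\dots+x_i$. Write $x\preceq x'$ if $|x|=|x'|$ and $x[1,i]\ge x'[1,i]$ for all $i$. Summation by parts shows that
$$x\preceq x'\ \Longrightarrow\ V(x)\le V(x').\tag1$$

Let $\Theta$ be uniform on $\Sigma^*=\{\theta\in\mathbb R^n_+:|\theta|=1\}$, and put $\rho(\theta)=T/V(\theta)$. In polar coordinates, admissibility says $\mathbb E\rho(\Theta)^{n+1}\le T\,\mathbb E\rho(\Theta)^n$. By Jensen's inequality,
$$n!\operatorname{vol}\Delta=\mathbb E\rho(\Theta)^n\le T^n.\tag2$$
Theorem 4 therefore follows from this statement:

> (∗) If $\#B\ge N_0:=\binom{n+T}n$, then $B\subset\Sigma_T$.

Indeed, (∗) gives $B=\Sigma_T\cap\mathbb Z^n$, and then $\Delta=\Sigma_T$ by (2).

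**Proof of (∗) for $n=2$.** Suppose $p=\lfloor\max_\Delta|x|\rfloor\ge T+1$. Let $g(y)$ be the length of $\{x_2:x\in\Delta,\ |x|=y\}$. It is concave on $[0,p]$, and $0\le g(y)\le y$. Put $b=\frac2p\int_0^pg$, so that $g(p)\le b\le p$. The trapezoid rule gives
$$\#B\le\sum_{k=0}^p(g(k)+1)\le\frac{pb}2+\frac{g(p)}2+p+1.$$

Compare $g$ with the tent function with vertices $(0,0),(b,b),(p,0)$. They have the same integral. By concavity, $g$ minus the tent is first nonpositive and then nonnegative. Comparing means gives $(p+b)/3\le|c(\Delta)|\le 2T/3$. Hence
$$\#B\le\tfrac12(p+1)(2T-p+2)\le N_0.$$
Equality would require both that $g(p)=b>0$ and that $g$ is the tent. This is impossible, because $b\le 2T-p<p$. ∎

## 4. An entropy inequality

In this section $T\ge n$ is real. Put
$$\mu=T/n,\qquad s=\log(1+1/\mu),\qquad t=\log(1+\mu),$$
$$F(r)=-\log(1-e^{-s/r}),\qquad \psi(r)=t+s\mu(r-1)-F(r).$$
Note that $\log 2\le s\mu\le1$ and $\psi(1)=\psi'(1)=0$.

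**Lemma 6.** Uniformly in $\mu\ge1$ and $r>0$:

1. $t-s\mu\ge c\min(\mu-1,1)$.
2. $\psi(r)\ge c\min(r,(r-1)^2)$. If $\mu\ge2$ and $r\le\frac12$, then $\psi(r)\ge c$.
3. $F(r/(1-\varepsilon))-F(r)\le C\varepsilon\,(r+\psi(r))$ for $0\le\varepsilon\le\frac12$.

*Proof.* The function $t-s\mu$ vanishes at $\mu=1$ and has derivative $2/(1+\mu)-s>0$. This gives part 1.

With $x=s/r$ we have
$$F'(r)=\frac{x^2}{s(e^x-1)},\qquad \frac{d\log F'}{d\log r}=\frac x{1-e^{-x}}-2.$$
The last expression decreases in $r$. For $r\ge\frac12$ we have $x\le\log4$, so it is at most $-1/7$. Since $F'(1)=s\mu$, this proves part 2 for $r\ge\frac12$.

On $(0,\frac12]$, the function $F'$ is unimodal, with $F'(0+)=0$ and $F'(\frac12)>s\mu$. So $\psi$ first increases concavely from $\psi(0+)=t-s\mu\ge0$, and then decreases to $\psi(\frac12)\ge c$. This completes part 2.

For part 3, use $F'\le1/s$ when $\mu\le2$. When $\mu\ge2$, use $rF'(r)\le1$ and $r+\psi(r)\ge c$. ∎

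Let $X$ have density proportional to $e^{-V}$ on $\mathbb R^n_+$. Put
$$W=\nabla V(X),\qquad w_i=\mathbb EW_i,\qquad b_i=\mathbb EX_i=(n+1)c_i(\Delta)/T.$$
Then $0\le W_1\le\dots\le W_n$, and
$$\sum b_i\le n,\qquad \langle W,x\rangle\le T\ \ (x\in\Delta),\qquad \mathbb EW_iX_i=1,\qquad W_i\le V(e_i)\le\frac{n+1}{b_i}.\tag3$$
These follow from admissibility, the inequality $\langle W,x\rangle\le V(x)$, integration by parts, and $c_i(\Delta)e_i\in\Delta$.

Reveal the coordinates of $X$ in any fixed order. Let $f_i$ be the conditional density of $X_i$ given the past. It is positive, nonincreasing and log-concave, and
$$\mathbb E[W_i\mid\text{past},X_i]=-f_i'(X_i)/f_i(X_i).$$
Define
$$R_i(x)=\frac1{f_i(x)}\int_x^\infty f_i,\qquad R_i=R_i(X_i),\qquad r_i=R_i(0),\qquad\beta_i=\mathbb E[X_i\mid\text{past}].$$
Log-concavity and monotonicity of $f_i$ give $-1\le R_i'(x)\le0$. We also have
$$\mathbb E[R_i\mid\text{past}]=\beta_i,\qquad \mathbb E[W_i\mid\text{past}]=1/r_i,\qquad\beta_i\le r_i\le2\beta_i,\qquad R_i\ge1/V(e_i).\tag4$$
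Here $r_i\le 2\beta_i$ holds because $f_i\le1/r_i$. Revealing $X_i$ first shows that $b_i\le1/w_i\le2b_i$.

Define the *deficit*
$$\delta=s\mu\Big(n-\sum b_i\Big)+\max_{\text{orders}}\sum_i\mathbb E\psi(R_i)\ \ge0.$$
For a maximizing order, $\sum_i\mathbb EF(R_i)=nt-\delta$.

**Proposition 7.** Fix an order, and let $Y$ be a finitely supported random vector in $\mathbb N^n$. There is a coupling of $X$ and $Y$ such that, for all $\eta_1,\dots,\eta_n>0$, the entropy of $Y$ satisfies
$$H(Y)\le s\sum_i\eta_i\,\mathbb EW_iY_i+\sum_i\mathbb EF(R_i/\eta_i).\tag5$$

*Proof.* Construct the coordinates of $Y$ from $X$ in the given order. Let $\pi_k$ be the conditional probability of $Y_i\ge k$ given the earlier coordinates of $Y$. Choose $x_k\in[0,\infty]$ with $\int_{x_k}^\infty f_i=\pi_k$, and set $Y_i=k$ when $x_k\le X_i<x_{k+1}$. Then
$$\mathbb E[W_iY_i\mid\text{past}]=\sum_{k\ge1}f_i(x_k).$$

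Put $q_k=\exp(-s\eta_i/R_i(x_{k+1}))$, with $q_k=0$ if $\pi_{k+1}=0$. Apply Gibbs' inequality with the comparison law $k\mapsto q_0\cdots q_{k-1}(1-q_k)$. It bounds the conditional entropy of $Y_i$ by
$$\sum_{k\ge0}\pi_{k+1}\log\frac1{q_k}+\sum_{k\ge0}(\pi_k-\pi_{k+1})\log\frac1{1-q_k}.$$
The first sum equals $s\eta_i\sum_{k\ge1}f_i(x_k)$. The second is at most $\mathbb E[F(R_i/\eta_i)\mid\text{past}]$, because $F$ increases and $R_i(\cdot)$ does not. Now use the chain rule for entropy. ∎

Taking $Y$ uniform on $B$ and all $\eta_i=1$ gives
$$\log\#B\le sT+nt-\delta.\tag6$$
We will also use the standard forms of Stirling's formula, for integer $T$:
$$N_0\ge\frac{e^{sT+nt}}{\sqrt{8n}},\qquad\log N_0=sT+nt-\frac12\log\frac{2\pi n\mu}{1+\mu}+O(1/n).\tag7$$

**Proof of Theorem 2.** Take the body $\Delta$ of Theorem 3. Its Cartesian power $\Delta^k\subset\mathbb R^{kn}$ is $(kn+1)m$-admissible. Lemma 5 and (6) give
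$$G(\Delta)^k\le\big((1+\mu)^{1+\mu}/\mu^\mu\big)^{kn},\qquad\mu=m\big(1+\tfrac1{kn}\big).$$
Take $k$-th roots and let $k\to\infty$. ∎

## 5. Two lemmas

It remains to prove (∗) for large integers $T\ge n$. Assume from now on that $N:=\#B\ge N_0$.

We write $A\lesssim A'$ if $A\le(\log T)^CA'$, and $A=\tilde O(A')$ if $|A|\lesssim A'$. All estimates are uniform in $n$ and $\Delta$. By (6) and (7),
$$\delta\le\tfrac12\log(8n)\lesssim1.\tag8$$

The first lemma shows that an approximate form of (∗) suffices.

**Lemma 8.** Suppose that $V(e_i)\le T^2$ for all $i$, and that $\#(B\setminus\Sigma_T)\le T^{-10}N_0$. Then $B\subset\Sigma_T$.

*Proof.* Since $N\ge N_0$, the set $B$ misses at most $T^{-10}N_0$ lattice points of $\Sigma_T$. So it misses at most a fraction $T^{-9}$ of the layer $\{\alpha\in\mathbb N^n:|\alpha|=T\}$.

Given $\Theta$, let $Z$ be multinomial with parameters $(T,\Theta)$. Then $Z$ is uniform on that layer, and $\mathbb E[Z\mid\Theta]=T\Theta$. Hence
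$$\mathbb E(V(\Theta)-1)_+\le\mathbb E(V(Z/T)-1)_+\le T^{-7}.$$

Suppose $B\not\subset\Sigma_T$. Since $\Delta$ is shifted, it contains $(T+1)e_1$, so $V(e_1)\le1-1/(T+1)$. The event $\Theta_1\ge1/n$ has probability at least $1/e$. Conditionally on it, $\Theta=e_1/n+(1-1/n)\Theta'$ with $\Theta'$ uniform on $\Sigma^*$. By convexity,
$$\mathbb EV(\Theta)-1\le2T^{-7}-\frac1{en(T+1)}<0.$$
Then $\mathbb EV(\Theta)^{-n}>1$, contradicting (2). ∎

The second lemma describes $B$ when $\Delta$ lies in a suitable simplex. That simplex may be thin in its last $j$ directions.

**Lemma 9.** Let $p=n-j$ and $0\le\gamma\lesssim1$. Suppose $u\in\mathbb R^n$ has all $u_i\gtrsim1$ and satisfies
$$\Big|\sum_{i\le p}(u_i-1)\Big|\lesssim\gamma,\qquad\sum_{i\le p}(u_i-1)^2\lesssim\gamma^2,\qquad\sum_{i>p}\frac1{u_i}\lesssim\gamma,$$
$$\langle u,x\rangle\le T+j\mu+\tilde O(\gamma\mu)\qquad(x\in\Delta).$$
Then all but $T^{-10}N_0$ points $\alpha\in B$ are *typical*, meaning:

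1. $\alpha(S)=\mu\,\#S+\tilde O(\mu\sqrt{\#S})$ for every interval $S\subset[1,p]$;
2. $\alpha[1,p]\le T+j\mu+\tilde O(\gamma\mu)$;
3. $\alpha_i\lesssim\gamma\mu$ for $i>p$.

*Proof.* Let $Q(\alpha)=\prod_i(1-e^{-su_i})e^{-su_i\alpha_i}$, a product of geometric laws. The identity $1/u-1=(1-u)+(u-1)^2/u$ gives $\sum_i(1/u_i-1)=-j+\tilde O(1)$. Since $\psi\ge0$, every $\alpha\in B$ satisfies
$$-\log Q(\alpha)=s\langle u,\alpha\rangle+\sum_iF(1/u_i)\le sT+nt+\tilde O(1).$$
Thus $\#(B\cap E)\le e^{\tilde O(1)}N_0\,Q(E)$ for every set $E$.

Under $Q$, the coordinate $\alpha_i$ has mean $\mu+\tilde O(\mu|u_i-1|)$ and an exponential tail of scale $O(\mu/u_i)$. For property 1, apply Bernstein's inequality to $\alpha(S)$. For property 2, apply it to the last sum in
$$\alpha[1,p]\le\langle u,\alpha\rangle+\sum_{i\le p}(1-u_i)\alpha_i,$$
whose mean is $\tilde O(\gamma\mu)$. Property 3 is a geometric tail bound. With large enough logarithmic factors in properties 1–3, the total failure probability under $Q$ is below $\exp(-(\log T)^C)$, for any prescribed $C$. ∎

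## 6. Stability when $T\le n^8$

Throughout this section $T\le n^8$, so $n$ is large. Let $p$ be the number of indices with $w_i\le8$. These are $1,\dots,p$, since $w_i$ is nondecreasing. Put
$$j=n-p,\qquad\gamma=\delta^{1/3}+1/n,\qquad d_i=\min(i,p+1-i).$$

**Proposition 10.** We have $j\lesssim\gamma\sqrt n$, $\sum_{i>p}b_i\lesssim\gamma$, and $\frac1{16}\le b_i\lesssim1$ for $i\le p$. Moreover
$$|w_i-1|\lesssim\gamma/\sqrt{d_i}\quad(i\le p),\qquad\sum_{i<p}(w_{i+1}-w_i)\sqrt{d_i}\lesssim\gamma.\tag9$$
The hypotheses of Lemma 9 hold for some $u$, with these $p$ and $\gamma$.

*Proof.* **Step 1: one coordinate.** Fix any order. Put $\psi_i=\mathbb E[\psi(R_i)\mid\text{past}]$ and $\delta_i=\mathbb E\psi_i$, so that $\sum\delta_i\le\delta$. We claim:

- (a) if $r_i\le\frac12$, then $r_i\le C\psi_i$;
- (b) if $r_i>\frac12$, then $|\beta_i-1|\le C(\psi_i^{1/2}+\psi_i)$;
- (c) $(1-1/r_i)_+\le C\psi_i^{1/3}$.

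In proving these, all probabilities are conditional on the past. Claim (a) follows from Lemma 6 and $r_i\le2\beta_i$.

For (b), the function $R_i(\cdot)$ needs an interval of length at least $\frac14$ to fall from $\frac12$ to $\frac14$. On that interval the hazard rate $1/R_i(\cdot)$ is at least $2$. Hence
$$\mathbb P(R_i<\tfrac14)\le2\,\mathbb P(\tfrac14\le R_i\le\tfrac12)\le C\psi_i.$$
On $R_i\ge\frac14$, use $|R_i-1|\le C(\psi(R_i)^{1/2}+\psi(R_i))$.

For (c), let $r_i>1$. The interval $[0,(r_i-1)/2]$ has probability at least $(1-1/r_i)/4$. On it $R_i(\cdot)\ge(r_i+1)/2$, so $\psi(R_i)\ge c(1-1/r_i)^2$.

Now let $q_i=\mathbb P(r_i\le\frac12)$. By Cauchy–Schwarz and (a),
$$q_i^2\le\mathbb E[r_i;\,r_i\le\tfrac12]\ \mathbb E[1/r_i]\le C\delta_iw_i.$$
If $i>p$, then $\mathbb Er_i\le2b_i<\frac14$, so $q_i\ge\frac12$ and
$$b_i\le1/w_i\le C\delta_i.\tag{10}$$
If $i\le p$, then $b_i\ge\frac1{16}$ and $q_i\le C\sqrt{\delta_i}$. So (b) gives
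$$|b_i-1|\le\mathbb E|\beta_i-1|\lesssim\sqrt{\delta_i}.\tag{11}$$
Since $\sum b_i\ge n-2\delta$, (10) and (11) imply $j\lesssim\gamma\sqrt n$. Also, for $i\le p$, (c) and $w_i\le1/b_i$ give
$$|w_i-1|\le\mathbb E|1/r_i-1|=w_i-1+2\,\mathbb E(1-1/r_i)_+\lesssim\gamma.\tag{12}$$

**Step 2: interval sums.** Let $S\subset[1,p]$ be an interval. The variables $X_i-\beta_i$, $i\in S$, are martingale differences with variances at most $Cb_i^2\lesssim1$. By (11),
$$|\mathbb EX(S)-\#S|\lesssim\gamma\sqrt{\#S},\qquad\mathbb E|X(S)-\#S|\lesssim\sqrt{\#S}.$$
By log-concavity there is an event $\mathcal A$, of probability at least $1-n^{-20}$, on which $|X(S)-\#S|\lesssim\sqrt{\#S}$ for all such $S$. Its complement contributes $O(n^{-5})$ to the estimates below for $i\le p$. This follows from Cauchy–Schwarz, since $W_i\le16(n+1)$ and $\mathbb E|X|^2\le Cn^2$.

Let $i\le p$ with $i\notin S$, and use an order in which $i$ comes last. By (4) and (12),
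$$\mathbb E[W_i(X(S)-\#S)]=\mathbb E[(X(S)-\#S)/r_i]=\tilde O(\gamma\sqrt{\#S}).\tag{13}$$
For $S=[1,i-1]$, monotonicity of $W$ gives
$$\#S=\sum_{k\in S}\mathbb EW_kX_k\le\mathbb E[W_iX(S)]=w_i\,\#S+\tilde O(\gamma\sqrt{\#S}).$$
For $S=[i+1,p]$ the reverse inequality holds. Together with (12) for $i=1$ and $i=p$, this proves the first part of (9). The second part follows by splitting the sum into dyadic ranges of $d_i$.

**Step 3: the simplex.** Put $u=\mathbb E\big[X[1,p]\,W\big]/p$. By (3), for $x\in\Delta$,
$$\langle u,x\rangle\le nT/p=T+j\mu+j^2\mu/p=T+j\mu+\tilde O(\gamma\mu).$$

For $i>p$ we have $W_i\le2(n+1)w_i$, so $u_i\ge\frac12\mathbb E[W_i;\mathcal A]\ge w_i/3$. Then (10) gives $\sum_{i>p}1/u_i\lesssim\gamma$.

For $i\le p$, (13) and $\mathbb EW_iX_i=1$ give $u_i=w_i+\tilde O(\gamma/\sqrt n)$. Since $w_i\ge1/(2b_i)$, we get $u_i\gtrsim1$. By (9), $\sum_{i\le p}(u_i-1)^2\lesssim\gamma^2$.

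Finally, summation by parts gives
$$\sum_{i\le p}(u_i-1)=\mathbb E\sum_{i\le p}W_i\Big(\frac{X[1,p]}p-X_i\Big)=\mathbb E\sum_{i<p}(W_{i+1}-W_i)\Big(X[1,i]-\frac ipX[1,p]\Big).$$
On $\mathcal A$ the last bracket is $\tilde O(\sqrt{d_i})$. So the sum is $\tilde O(\gamma)$, by (9). ∎

The bound (6) loses a factor of order $\sqrt n$ even for $\Sigma_T$. We recover it by spreading $B$ over many layers before applying Proposition 7.

**Proposition 11.** $\delta\lesssim n^{-1/6}$.

*Proof.* Put $h=\lceil n^{1/3}\rceil$, $I=[h+1,p-h]$ and $n'=\#I=n-\tilde O(\sqrt n)$.

**Step 1: construction of $Y$.** Let $(Z_k)_{k\ge0}$ be Pólya's urn on $\mathbb N^I$. It starts at $0$ and adds $e_i$ with probability $(Z_{k,i}+1)/(k+n')$. Then $Z_k$ is uniform on the $\nu_k=\binom{n'-1+k}k$ points with sum $k$. The reversed chain subtracts $e_i$ with probability $Z_{k,i}/k$.

For $a\in\mathbb N^{I^c}$ with $(a,0)\in B$, let $\tau$ be the last $k$ with $(a,Z_k)\in B$. Since $B$ is closed downwards,
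$$N=\sum_a\sum_k\nu_k\,\mathbb P(\tau\ge k)=\sum_a\mathbb E\binom{n'+\tau}{n'}.$$
Choose $(a,Z)$ with density $\binom{n'+\tau}{n'}/N$ relative to counting measure times the urn law. Put $Y^0=(a,Z_\tau)\in B$. Since $\tau\le nT$, each value of $Y^0$ has probability at most $(1+nT/n')/N\le3T/N$. By Lemma 9 and Proposition 10, $Y^0$ is typical with probability at least $1-3T^{-9}$. In that case $\tau=T(1+\tilde O(n^{-1/2}))$.

Let $\sigma^2=n\mu(1+\mu)$. Independently, choose an integer $\ell$ with $|\ell|\le\sigma\log T$, with probability $P(\ell)$ proportional to $e^{-\ell^2/2\sigma^2}$. For typical $Y^0$ define
$$Y=(a,Z_{\tau+\ell}),\qquad\xi=Z_{\tau+\ell}-(1+\ell/\tau)Z_\tau.$$
Note that $\xi(I)=0$.

The event $\tau=k$ depends only on $a,Z_k,Z_{k+1}$. So, given $a,\tau,Z_\tau,Z_{\tau+1}$, all other steps follow the forward or reversed urn rule. Within distance $|\ell|\lesssim\mu\sqrt n$ of $\tau$, each such step falls in a given interval $S\subset I$ with conditional probability $\#S/n+\tilde O(n^{-1/2})$. The ratio $Z_\tau(S)/\tau$ satisfies the same estimate. Comparing with binomial variables and using Bernstein's inequality, we get
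$$|\xi(S)|\lesssim\mu\big(n^{-1/4}\sqrt{\#S}+1\big)\quad\text{for all intervals }S\subset I,\tag{14}$$
except with probability $T^{-9}$.

From now on condition on the event $\mathcal G$ that $Y^0$ is typical and (14) holds. Then $\mathbb P(\mathcal G)=1-O(T^{-9})$. Since $\ell$ was symmetric and independent of $Y^0$,
$$\mathbb E[\ell\,\varphi(\tau)]=O(T^{-8})\tag{15}$$
for every $\varphi$ that is $O(1)$ on the typical values of $\tau$.

**Step 2: a lower bound for $H(Y)$.** On triples $(a,Z,k)$, take the product of counting measure, the urn law, and the weights $\nu_k$. Each fibre of $(a,Z,k)\mapsto(a,Z_k)$ has measure one. Relative to this measure, $(a,Z,\tau+\ell)$ has density
$$D=\mathbf 1_{\mathcal G}\,\frac{\binom{n'+\tau}{n'}P(\ell)}{N\,\nu_{\tau+\ell}\,\mathbb P(\mathcal G)}.$$
Jensen's inequality on each fibre gives $H(Y)\ge-\mathbb E\log D$.

Let $\varphi(k)=\log(\nu_k/\nu_{k-1})=\log(1+(n'-1)/k)$. In the relevant range, $\varphi'=-(1+\tilde O(n^{-1/2}))/\sigma^2$. So on $\mathcal G$, up to additive errors $\tilde O(n^{-1/2})$,
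$$\log\frac{\nu_{\tau+\ell}}{\nu_\tau}=\ell\varphi(\tau)-\frac{\ell^2}{2\sigma^2},\qquad-\log P(\ell)=\frac{\ell^2}{2\sigma^2}+\log(\sqrt{2\pi}\,\sigma),\qquad\log\frac{\binom{n'+\tau}{n'}}{\nu_\tau}=t.$$
Using (15), (7) and $N\ge N_0$, we obtain
$$H(Y)\ge\log N+\frac12\log\frac{2\pi n\mu}{1+\mu}-\tilde O(n^{-1/2})\ge sT+nt-\tilde O(n^{-1/2}).\tag{16}$$

**Step 3: an upper bound for $H(Y)$.** Choose a number $\varepsilon\lesssim n^{-1/2}$ that bounds $|\ell|/\tau$ on $\mathcal G$. Apply Proposition 7 with a maximizing order, with $\eta_i=1$ on $I$ and $\eta_i=1-\varepsilon$ off $I$. Extend the coupling to $(a,Z,\ell)$. Then, pointwise,
$$\sum_i\eta_iW_iY_i\le(1+\ell/\tau)\langle W,Y^0\rangle+\langle W,\xi\rangle\le(1+\ell/\tau)T+\langle W,\xi\rangle.$$
By summation by parts, (14) and (9),
$$s\,\mathbb E\langle W,\xi\rangle\lesssim\sum_{h<i<p-h}(w_{i+1}-w_i)\big(n^{-1/4}\sqrt{d_i}+1\big)\lesssim n^{-1/4}+h^{-1/2}.$$
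By part 3 of Lemma 6,
$$\sum_i\mathbb EF(R_i/\eta_i)\le nt-\delta+C\varepsilon\Big(\sum_{i\notin I}b_i+\delta\Big)\le nt-\delta+\tilde O(hn^{-1/2}).$$
With (15), these give $H(Y)\le sT+nt-\delta+\tilde O(n^{-1/6})$. Compare with (16). ∎

## 7. Proof of (∗) when $\mu\le n^{1/100}$

Section 6 applies and gives $\gamma\lesssim n^{-1/18}$. So $\tilde O(\gamma\mu)=o(1)$ as $T\to\infty$. By Lemma 9, all but $T^{-10}N_0$ points of $B$ lie in
$$\{\alpha\in\mathbb N^p\times\{0\}^j:|\alpha|\le T+J\},$$
where $J$ is an integer with $j\le J\le j\mu+o(1)$.

If $j=0$, then $J=0$, and $V(e_i)\le16(n+1)$ for all $i$. Lemma 8 proves (∗).

If $j\ge1$, then
$$\frac1{N_0}\binom{p+T+J}p\le\Big(\frac n{n+T}\Big)^j\Big(\frac{n+T}{T+1}\Big)^J.$$
For $J=j$ the right side is at most $n/(n+1)$. For $J>j$ we have $j(\mu-1)\ge\frac12$. By part 1 of Lemma 6, the right side is then at most
$$e^{-jt+sJ}\le e^{-j(t-s\mu)+o(1)}\le e^{-c}.$$
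In both cases, adding the $T^{-10}N_0$ exceptional points still gives $N<N_0$. This is a contradiction. ∎

## 8. Proof of (∗) when $\mu>n^{1/100}$

In this case $\mu>T^{1/101}$.

### 8.1 The volume is nearly maximal

We claim that
$$V(e_i)\le T^2\ \text{ for all }i,\qquad\operatorname{vol}\Delta\ge(1-T^{-1/50})\operatorname{vol}\Sigma_T.\tag{17}$$

First let $T\le n^8$. An index $i>p$ would have $\mathbb P(R_i\le\frac12)\ge\frac34$. Lemma 6 would then give $\delta\ge c$, contrary to Proposition 11. So $p=n$, and $1/R_i\le V(e_i)\le16(n+1)$ for all $i$. In this range $R_i-1-\log R_i\lesssim\psi(R_i)$, by Lemma 6.

By homogeneity of $V$, the differential entropy of $X$ is $n+\log(\operatorname{vol}\Delta/\operatorname{vol}\Sigma_T)$. By the chain rule it also equals $n+\sum\mathbb E\log R_i$, since $\int_{X_i}^\infty f_i$ is uniform on $[0,1]$. Hence
$$\log\frac{\operatorname{vol}\Sigma_T}{\operatorname{vol}\Delta}=n-\sum b_i+\sum\mathbb E(R_i-1-\log R_i)\lesssim\delta\lesssim T^{-1/48}.$$

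Now let $T>n^8$. We have $F(r)\le\log(1+r/s)\le\log(1+r(1+\mu))$. By Jensen's inequality,
$$\delta\ge\mathbb E\psi(R_i)\ge-1-\log\Big(b_i+\frac1{1+\mu}\Big).$$
By (8), $b_i\ge c/\sqrt n$, and so $V(e_i)\le Cn^{3/2}$. Therefore
$$\operatorname{vol}\Sigma_T\le N\le\operatorname{vol}(\Delta+[0,1]^n)\le(1+Cn^{5/2}/T)^n\operatorname{vol}\Delta.$$
This proves (17).

### 8.2 Comparing lattice layers with sections

In this section put $d_i=\min(i,n-i)$ for $1\le i<n$, and $L=(\log T)^2$. Define the increasing vector
$$\zeta_i=\frac{\operatorname{sgn}(2i-n-1)}{\sqrt{\min(i,n+1-i)}}.$$
It satisfies $\sum\zeta_i=0$ and $\sum\zeta_i^2\le2+2\log n$. Let $\Sigma^\circ$ be the set of $\theta\in\Sigma^*$ with
$$|\theta[1,i]-i/n|\le L\sqrt{d_i}/n\ \ (1\le i<n),\qquad\max_i\theta_i\le L/n,\qquad|\langle\zeta,\theta\rangle|\le L/n.$$
Then $\mathbb P(\Theta\notin\Sigma^\circ)\le T^{-12}$. This is trivial if $n\le L$. Otherwise write $\Theta=E/|E|$ with independent standard exponentials $E_i$, and use Bernstein's inequality.

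**Lemma 12.** For $0<h\le\frac12$ there is a map $\Phi:\Sigma^\circ\to\Sigma^*$ such that, for all Borel sets $U$,
$$\mathbb P(\Theta\in\Sigma^\circ,\ \Phi(\Theta)\in U)\le e^{2hL}\,\mathbb P(\Theta\in U),$$
and
$$\theta[1,i]-\Phi(\theta)[1,i]\gtrsim h\min\big(\theta[1,i],\sqrt{d_i}/n\big)\qquad(1\le i<n).\tag{18}$$

*Proof.* Put $\bar\zeta=\langle\zeta,\theta\rangle$ and
$$\theta'_i=\theta_i\,\frac{1+h\zeta_i}{1+h\bar\zeta},\qquad\Phi(\theta)=\Big(1-\frac hn\Big)\theta'+\frac hne_n.$$
The map is injective, and its Jacobian is
$$(1-h/n)^{n-1}(1+h\bar\zeta)^{-n}\prod_i(1+h\zeta_i)\ge e^{-2hL}.$$
This proves the first assertion.

The left side of (18) equals
$$\frac hn\theta[1,i]+\frac{h(1-h/n)}{1+h\bar\zeta}\,D_i,\qquad D_i=\sum_{k\le i}\theta_k(\bar\zeta-\zeta_k)=\sum_{k>i}\theta_k(\zeta_k-\bar\zeta)\ge0.$$
If $n\le16L^2$, the first term suffices. Otherwise $|\bar\zeta|\le1/(4\sqrt n)$, and there are three cases.

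- If $d_i>4L^2$, the shorter of $[1,i]$ and $[i+1,n]$ has $\theta$-mass at least $d_i/(2n)$. So $D_i\ge\sqrt{d_i}/(4n)$.
- If $i\le4L^2$, then $D_i\ge\theta[1,i]/(4L)$.
- If $n-i\le4L^2$, then $\theta[1,i]\ge\frac14$, and the first term suffices. ∎

Put $a(y)=\mathbb P(\rho(\Theta)\ge y)$. Let $\bar a(k)$ be the fraction of the layer $\{\alpha\in\mathbb N^n:|\alpha|=k\}$ that lies in $B$.

**Lemma 13.** For integers $k\ge T/2$,
$$1-\bar a(k)\ge\big(1-\tilde O(1/\mu)\big)(1-a(k))-T^{-10}.$$

*Proof.* We use D'Hondt's rounding rule. For almost every $\theta\in\Sigma^*$ there is $r\in[k,k+n]$ such that $\alpha(\theta)=\lfloor r\theta\rfloor$ has sum $k$.

The point $\alpha(\Theta)$ is uniform on the layer. Indeed, the path $r\mapsto\lfloor rE\rfloor$ enters a given $\alpha$ through coordinate $i$ with probability
$$\alpha_i\int_0^\infty r^{-2}e^{-k/r}(1-e^{-1/r})^{n-1}\,dr,$$
and the sum over $i$ depends only on $k$.

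The error $\xi(\theta)=\alpha(\theta)-k\theta$ has sum zero and satisfies $-1<\xi_i\le n\theta_i$. Given the multiset of coordinates of $\Theta$, the coordinates of $\xi(\Theta)$ are in uniformly random order. By Hoeffding's inequality, except with probability $T^{-11}$,
$$|\xi[1,i]|\le L^2\sqrt{d_i}\qquad(1\le i<n).\tag{19}$$

Let $\theta\in\Sigma^\circ$, and suppose $\Phi(\theta)$ satisfies (19). Then
$$\frac{\alpha(\Phi(\theta))[1,i]}k\le\Phi(\theta)[1,i]+\frac{2L^2}\mu\min\big(\theta[1,i],\sqrt{d_i}/n\big).$$
By (18), a suitable $h\lesssim1/\mu$ makes the right side at most $\theta[1,i]$. Thus $k\theta\preceq\alpha(\Phi(\theta))$. By (1), $\rho(\theta)<k$ implies $\alpha(\Phi(\theta))\notin B$. Therefore
$$1-a(k)\le T^{-12}+e^{2hL}\big(1-\bar a(k)+T^{-11}\big).\qquad∎$$

### 8.3 Only a few layers matter

Put $m=T/(n+1)$ and $\omega(y)=(y/T)^{n-1}$. Then $\omega\ge1/e$ on $[T-m,\infty)$. The function $\omega a$ is proportional to the volume of the section $\Delta\cap\{|x|=y\}$, so it is log-concave. Define
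$$A_+=\int_T^\infty\omega a,\qquad A_-=\int_{T-m}^T\omega(1-a),$$
$$\Omega=\int_T^\infty(y-T)\,\omega a\,dy+\int_{T-m}^T(T-y)\,\omega(1-a)\,dy.$$
Admissibility says
$$\int_0^\infty(y-T+m)\,\omega a\,dy\le0=\int_0^T(y-T+m)\,\omega\,dy.$$
Subtract the right side, and discard the nonnegative contribution of $y<T-m$. With (17), this gives
$$\Omega\le m(A_--A_+)\le\mu^2T^{-1/50}.\tag{20}$$

Let $\kappa$ be minimal with $\mathbb P(|\rho(\Theta)-T|\le\kappa)\ge0.9$. Then $\mathbb P(|\rho(\Theta)-T|\ge\kappa)\ge0.1$, so $\Omega\ge c\min(\kappa,m)^2$. It follows that
$$\kappa\le C\mu T^{-1/100},\qquad\Omega\ge c\kappa^2,\qquad A_++A_-\ge c\kappa.\tag{21}$$

**Lemma 14.** There is $M$ with $0\le M\lesssim\kappa$ such that all but $T^{-10}N_0$ points $\alpha\in B$ satisfy $|\alpha|\le T+M$.

*Proof.* Use Lemma 12 with $h=1/(4L)$. By a union bound there is $\theta\in\Sigma^\circ$ with $\theta_1\ge1/(10n)$ such that both $\rho(\theta)$ and $\rho(\Phi(\theta))$ are within $\kappa$ of $T$. For this point $\theta[1,i]\gtrsim i/n$, so the left side of (18) is $\gtrsim\sqrt{d_i}/n$.

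Put $z=(1/n,\dots,1/n)$. By the definition of $\Sigma^\circ$, there is $0<\Lambda\lesssim1$ with
$$(\Lambda+1)\theta\preceq z+\Lambda\Phi(\theta).$$
By (1) and convexity,
$$V(z)\ge(\Lambda+1)V(\theta)-\Lambda V(\Phi(\theta))\ge1-\tilde O(\kappa/T).$$

Let $u$ be a subgradient of $V$ at $z$. Then $\langle u,x\rangle\le V(x)$ on $\mathbb R^n_+$, and $\bar u:=\frac1n\sum u_i=V(z)$. The log-concave variable $\langle u,\Theta\rangle$ has mean $\bar u$ and variance
$$\varsigma^2=\frac{\sum_i(u_i-\bar u)^2}{n(n+1)}.$$
It is at least $\bar u+\varsigma/5$ with probability at least $1/e-1/5>0.1$. It is at most $1+2\kappa/T$ with probability at least $0.9$. So $\bar u+\varsigma/5\le1+2\kappa/T$, and hence $|\bar u-1|+\varsigma\lesssim\kappa/T$.

Now Lemma 9 applies with $j=0$ and $\gamma=\kappa/\mu$. ∎

### 8.4 Conclusion

If $M<1$, Lemma 8 proves (∗). Suppose $M\ge1$, so that $\kappa\gtrsim1$. We derive a contradiction.

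The ratio of the sizes of layers $k$ and $T$ is $\prod_{i=1}^{n-1}\frac{k+i}{T+i}$. It is at most $\omega(k)$ for $k\ge T$, and at least $\omega(k)$ for $k\le T$. So $N\ge N_0$ and Lemma 14 give
$$\sum_{T-m\le k\le T}\omega(k)(1-\bar a(k))\le\sum_{T<k\le T+M}\omega(k)\bar a(k)+T^{-9}.$$
The right side is $\lesssim\kappa$, since $\omega\le2$ on $[T,T+M]$. By Lemma 13, we may replace $\bar a$ by $a$ on both sides at a cost of $\tilde O(\kappa/\mu)$.

We compare the resulting sums with integrals, using that $a$ is nonincreasing. The sum on the right is at most $(1+1/T)^{n-1}A_+$ and at most $2M$. Hence it is at most $A_++\tilde O(\kappa/\mu)$. The sum on the left is at least $A_-+\Pi$, where
$$\Pi=\int_{T-m}^T\omega(y)\big(a(y)-a(\lceil y\rceil)\big)\,dy\ge0.$$
Therefore
$$A_--A_++\Pi\lesssim\kappa/\mu.$$
With (20) and (21), this gives $\kappa^2\lesssim\kappa$. So $1\lesssim\kappa\lesssim1$, and
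$$\Omega\lesssim1,\qquad\Pi\lesssim1/\mu,\qquad A_-\ge A_+\gtrsim1.\tag{22}$$

For $1\le x\le m$, monotonicity of $a$ gives
$$A_-\le x(1-a(T))+\Omega/x,\qquad1-a(T-x)\le2e\,\Omega/x^2.$$
The first inequality shows that $1-a(T)\gtrsim1$. The second then gives an integer $x\lesssim1$ with $a(T-x)-a(T)\gtrsim1$. So some integer $k\in[T-m,T-1]$ satisfies
$$a(k)-a(k+1)\gtrsim1.$$
On the other hand, $\Pi\lesssim1/\mu$ implies
$$a(k+\mu^{-1/2})-a(k+1)\lesssim\mu^{-1/2}.$$
Thus $\log(\omega a)$ drops by $\gtrsim1$ between $k$ and $k+\mu^{-1/2}$. By log-concavity,
$$\omega(y)a(y)\le\exp\big(-(y-k)\sqrt\mu/(\log T)^C\big)\qquad(y\ge T).$$
Hence $A_+\lesssim\mu^{-1/2}$. Since $\mu>T^{1/101}$, this contradicts (22) for large $T$.

This proves (∗), and with it Theorems 4 and 1. ∎
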